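# Skew-shift Schrödinger operators with positive Lyapunov exponent at almost every energy, for every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a real trigonometric polynomial on $\mathbb T^r$ that is not a function of the first coordinate alone. For a dense $G_\delta$ set of frequencies, we prove that the skew-shift Schrödinger operator with sampling function $\lambda f$ has positive Lyapunov exponent at almost every energy, for every $\lambda\ne0$. For a dense uncountable set of these frequencies, the spectrum also has positive measure for every $\lambda\neq0$. For the potential $2\lambda\cos(\pi\omega n^2+an+b)$ we give explicit frequencies at which almost everywhere positivity holds.

## 1. Introduction

Write $e(t)=e^{2\pi it}$ and $e_q(t)=e(t/q)$, and let $|\cdot|$ denote Lebesgue measure. For $r\ge2$, the skew-shift on $\mathbb T^r$ is
$$T_\omega x=(x_1+\omega,\ x_2+x_1,\ \dots,\ x_r+x_{r-1}).$$
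With the convention $x_0=\omega$,
$$(T^n_\omega x)_j=\sum_{i=0}^j\binom n{j-i}x_i.\tag{1}$$
For real $f$ and $\lambda$, consider
$$(H\psi)_n=\psi_{n+1}+\psi_{n-1}+V_n\psi_n,\qquad V_n=\lambda f(T_\omega^nx).$$
The transfer matrices and the Lyapunov exponent are
$$A_N(E,x)=\prod_{n=N-1}^{0}\begin{pmatrix}E-V_n&-1\\1&0\end{pmatrix},\qquad L(E)=\lim_{N\to\infty}\frac1N\int\log\|A_N(E,x)\|\,dx.$$
For irrational $\omega$, the spectrum $\Sigma(\omega,\lambda)$ does not depend on $x$. It contains
$$Z(\omega,\lambda)=\{E\in\mathbb R: L(E)=0\}.$$
For the *cosine model*, $r=2$ and $f=2\cos2\pi x_2$, it is conjectured that $Z$ is empty for all $\lambda\neq0$ [B3, Ch. 15], [HLS2].

### Previous results

- Herman's bound $L\ge\log|\lambda|$ settles the cosine model for $|\lambda|>1$ [H]. For analytic $f$ at large coupling, see Bourgain–Goldstein–Schlag [BGS] and Wang–Peng–Piao [WPP].
- For small $\lambda$, and $\omega$ small in terms of $\lambda$, Bourgain [B1] proved positivity for the cosine model outside a set of energies of small measure. In [B2] he obtained some point spectrum for each $\lambda\ne0$, at frequencies depending on $\lambda$.
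- Krüger [K2] proved positivity outside a small set of energies, for small coupling and large $r$. Han–Lemm–Schlag gave a conditional criterion [HLS1] and perturbative evidence [HLS2].
- Outside the analytic class, Avila–Damanik [AD] proved $|Z|=0$ for generic continuous $f$ and almost every $\lambda$. Shi–Wen [SW] recently proved localization at all couplings for the unbounded potential $\tan\pi(\theta+n^2\alpha)$, for almost every $(\theta,\alpha)$.

I know of no earlier proof that $|Z|=0$ for the cosine model at any irrational $\omega$ and any $0<|\lambda|<1$.

Our starting point is Theorem 1.1 of Krüger [K1], which concerns a fixed frequency and all couplings. It takes Diophantine $\omega$ and
$$f=\cos2\pi x_r-\cos2\pi(x_r+x_{r-1}).\tag{2}$$
It asserts that $0\in\Sigma$ and that $L(E)\ge\frac14\log(1+\lambda^2)$ in a small window $|E|\le\varepsilon(\omega,\lambda)$.

### New results

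We replace the window by almost all energies, and (2) by an arbitrary trigonometric polynomial.

**Theorem 1.** *Let $r\geq2$, and let $f$ be a real trigonometric polynomial on $\mathbb T^r$ that is not a function of $x_1$ alone. There is a dense $G_\delta$ set $\mathcal R_f$ of irrational numbers such that, for every $\omega\in\mathcal R_f$ and every $\lambda\ne0$,*
$$L(E)>0\quad\text{for Lebesgue almost every }E\in\mathbb R.$$

**Theorem 2.** *Every open interval contains uncountably many $\omega\in\mathcal R_f$ such that $|\Sigma(\omega,\lambda)|>0$ for every $\lambda\neq0$. For these $\omega$ and every $\lambda\ne0$, the exponent is therefore positive on almost all of a spectrum of positive measure.*

**Theorem 3.** *Consider the cosine model with irrational $\omega$. Suppose that $|\omega-p/q|<e^{-q^3}$ for infinitely many reduced fractions with $\gcd(q,6)=1$. Then $|Z(\omega,\lambda)|=0$ for every $\lambda\ne0$.*

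An example is $\omega=\sum_k1/q_k$, where $q_1=5$ and $q_{k+1}=5^{q_k^3}$.

In Theorems 1 and 3 there is no absolutely continuous spectrum for any phase $x$. This follows from the Ishii–Pastur theorem and the constancy of the absolutely continuous spectrum over minimal systems [LS]. The hypothesis on $f$ cannot be dropped: for $f=2\cos2\pi x_1$ and $|\lambda|<1$, one has $|Z|>0$ at every irrational frequency [L].

Our frequencies are very well approximable, unlike those in [K1]. We do not prove the conjecture at every energy, and for Diophantine frequencies we obtain only Corollary 10. We give no lower bound on $L$. The bound asserted in [K1] is in fact false.

**Proposition 4.** *Let $r=2$, let $f$ be given by (2), and let $\omega$ have bounded partial quotients. Then $L(0)=o(\lambda^2)$ as $\lambda\to0$.*

Nothing from [K1] is used below.

### Method

We approximate by potentials of period $Q$ and vary the last phase $y=x_r$.

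1. Sending $e(y)\to\infty$ shows that almost all gaps are open.
2. Open gaps cannot sweep across $Z$. So most energies of $Z$ stay in a single band as $y$ varies, and there the complex Floquet exponent varies by $O(1)$.
3. At complex energies, exponential sums force it to vary by about $\sqrt Q$, while the trivial bound is $O(Q)$.
4. Hence $Z$ has harmonic measure at most $1/2$ from every point, which forces $|Z|=0$.

Comparing $Z$ with intersections of periodic spectra goes back to Last [L]. The use of semicontinuity and Baire category follows [AD].

## 2. Preliminaries

For a real potential of period $Q\ge3$, put $\Delta(E)=\operatorname{tr}A_Q(E)$. We use the following standard facts; see [T, Chs. 5 and 7].

**(P1)** The spectrum $\{|\Delta|\le2\}$ consists of $Q$ bands, whose interiors are the components of $\{|\Delta|<2\}$. Each band has length at most $2\pi/Q$ [DS].

**(P2)** The polynomials $\Delta\mp2$ are the characteristic polynomials of the $Q\times Q$ matrices $H^\pm$ with periodic and antiperiodic boundary conditions. Their roots are the $2Q$ band edges. Gap $j$ lies between bands $j$ and $j+1$. Its endpoints are eigenvalues of the same matrix and are separated from the other eigenvalues of that matrix. The gap is *closed* if they coincide.

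**(P3)** Let $\mathcal N$ be $Q$ times the integrated density of states, so that
$$\int g\,d\mathcal N=\sum_{n=0}^{Q-1}\langle\delta_n,g(H)\delta_n\rangle.$$
It is jointly continuous in the energy and the potential, and is an integer exactly where $|\Delta|\ge2$. The function
$$\Gamma(E)=\int\log(E-t)\,d\mathcal N(t)$$
is holomorphic on $\mathbb C_+$ and continuous up to $\mathbb R$. Its real part is the logarithm of the spectral radius of $A_Q(E)$. On the spectrum, $\Gamma=i\pi(Q-\mathcal N)$.

The next lemma is essentially in [DS] and [LS].

**Lemma 5.** *For irrational $\omega$, every $x$ and every $N$,*
$$\int_Z\|A_N(E,x)\|\,dE\le4\pi.$$
*The same holds for a periodic potential, with $Z$ its spectrum.*

*Proof.* By Kotani theory [S], for almost every $(x,E)\in\mathbb T^r\times Z$ the boundary values of the two Weyl solutions are linearly independent and, up to scalars, complex conjugate. So there is a solution $u$ with
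$$\operatorname{Im}(u_n\bar u_{n-1})=1,\qquad \operatorname{Im}\langle\delta_n,(H-E-i0)^{-1}\delta_n\rangle=\tfrac12|u_n|^2.$$
Spectral measures have mass one, so $\int_Z|u_n|^2dE\le2\pi$. The matrices
$$B_n=\begin{pmatrix}\operatorname{Im}u_n&\operatorname{Re}u_n\\ \operatorname{Im}u_{n-1}&\operatorname{Re}u_{n-1}\end{pmatrix}$$
have determinant one, and $A_N=B_NB_0^{-1}$. Hence $\|A_N\|\le\frac12(\|B_N\|_{HS}^2+\|B_0\|_{HS}^2)$. This proves the bound for almost every $x$, and continuity gives it for all $x$. In the periodic case, take $u$ to be a Bloch solution. ∎

We also need a Combes–Thomas estimate. Write $H_V$ for the operator with potential $V$.

**Lemma 6.** *Let $0<\eta\le1$ and $N\ge1$. Suppose that $|V'_n-V_n|\le\eta$ for $|n-k|\le N$.*

*(a) If $\operatorname{dist}(E,\sigma(H_V))\ge2\eta$, then every solution of $H_{V'}\psi=E\psi$ satisfies*
$$|\psi_{k-1}|+|\psi_k|\le C\eta^{-1}e^{-\eta N/8}\max_{N\le|n-k|\le N+1}|\psi_n|.$$

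*(b) If $V'$ and its set $Z$ are as in Lemma 5, then*
$$|\{E\in Z:\operatorname{dist}(E,\sigma(H_V))\ge2\eta\}|\le C\eta^{-1}e^{-\eta N/8}.$$

*Proof.* Put $\rho_n=e^{-\eta|n-k|/8}\mathbf 1_{|n-k|\le N}$ and $\phi=\rho\psi$. The hypotheses give $\|(H_{V'}-E)\phi\|\ge\eta\|\phi\|$. On the other hand,
$$((H_{V'}-E)\phi)_n=(\rho_{n+1}-\rho_n)\psi_{n+1}+(\rho_{n-1}-\rho_n)\psi_{n-1}.$$
Its norm is at most $\frac\eta2\|\phi\|$ plus $Ce^{-\eta N/8}$ times the maximum in (a). This proves (a).

By (a), one of the two transfer matrices from $k$ to the ends of the interval has norm at least $c\eta e^{\eta N/8}$. Lemma 5 now gives (b). ∎

## 3. Periodic families

After dropping unused final coordinates, we may assume that $f$ depends on $x_r$, with $r\ge2$. Let $d\ge1$ be its degree in $x_r$, and let
$$w(x)=\sum_{\chi\in\mathcal A}c_\chi e(\chi\cdot x),\qquad c_\chi\ne0,$$
be the part of $f$ with $\chi_r=d$.

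A *datum* is a vector $\mathbf a=(x_0,\dots,x_{r-1})\in\mathbb Q^r$, together with a period $Q\ge3$ of the orbit
$$x^{(n)}=T_{x_0}^n(x_1,\dots,x_{r-1},0).$$
By (1), $r!$ times a common denominator of the entries is a period.

A datum and a coupling $\lambda\neq0$ define $Q$-periodic operators $H_y$, $y\in\mathbb T$, with potentials
$$V_n(y)=\lambda f\big(x^{(n)}+(0,\dots,0,y)\big)=\lambda\big(w_nY^d+\dots+\bar w_nY^{-d}\big).$$
Here $Y=e(y)$ and $w_n=w(x^{(n)})$. Define
$$\begin{aligned}
G&=\{E:\ E\notin\sigma(H_y)\text{ for some }y\},\\
G^\eta&=\{E:\ \operatorname{dist}(E,\sigma(H_y))\ge3\eta\text{ for some }y\},\\
S&=\{E:\ \text{for some }j,\ E\text{ lies in band }j\text{ of }H_y\text{ for all }y\}.
\end{aligned}$$

Let $\omega$ be irrational and let $\tilde\lambda$ be a coupling. Suppose that, for all $y$, their potential at the phase $(x_1,\dots,x_{r-1},y)$ is within $\eta$ of $V_n(y)$ for $|n|\le\eta^{-2}$. Applying Lemma 6(b) on a grid of $O(1/\eta)$ values of $y$ gives
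$$|Z(\omega,\tilde\lambda)\cap G^\eta|\le C_{f,\lambda}\,\eta^{-2}e^{-1/(8\eta)}.\tag{3}$$

### Open gaps

Partition $\mathbb Z/Q$ into *clusters* according to the value of $w_n$. Call a cluster, and each of its sites, *good* if its sites are at mutual distance at least $3$ and the numbers
$$b_n=\frac1{w_n-w_{n+1}}+\frac1{w_n-w_{n-1}}$$
are distinct on it.

**Lemma 7.** *(a) For each good site $n$, both matrices $H^\pm$ have an eigenvalue*
$$V_n+\frac{b_n}{\lambda Y^d}+o(|Y|^{-d})\qquad(Y\to\infty\text{ in }\mathbb C).$$
*Different good sites give different eigenvalues.*

*(b) If at most $\nu$ sites are not good, then $|\mathbb R\setminus(G\cup S)|\le8\pi\nu/Q$.*

*Proof.* (a) Take a good cluster $\{n:w_n=z\}$, and let $E=\lambda zY^d+O(|Y|^{d-1})$. The restriction of $E-H^\pm$ to the other sites is invertible, with inverse
$$\operatorname{diag}\Big(\frac1{\lambda(z-w_k)Y^d}\Big)+O(|Y|^{-d-1}).$$
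No two sites of the cluster are adjacent or share a neighbour. So the Schur complement on the cluster is
$$\operatorname{diag}(E-\epsilon_n)+O(|Y|^{-d-1}),\qquad \epsilon_n=V_n+\frac{b_n}{\lambda Y^d}.$$
The coefficient of $Y^{-d}$ in $\epsilon_n$ is $\lambda\bar z+b_n/\lambda$. These coefficients are distinct, so the $\epsilon_n$ are at least $c|Y|^{-d}$ apart for large $Y$. By Rouché's theorem, each of the disjoint discs $|E-\epsilon_n|<|Y|^{-d-1/2}$ contains an eigenvalue.

(b) By (a), $\Delta^2-4$ has at least $2Q-2\nu$ distinct roots for large $Y$. The number of distinct roots of a polynomial is the rank of the Hankel matrix of the power sums of its roots. The minors of this matrix are Laurent polynomials in $Y$. So the same lower bound holds at some $Y$ on the unit circle, and there at most $2\nu$ gaps are closed.

By (P2), the squared length of each gap is real analytic in $y$. Thus at most $2\nu$ gaps are always closed, and every other gap closes for only finitely many $y\in\mathbb T$.

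Discard the bands of $H_0$ adjacent to an always closed gap. Their total length is at most $8\pi\nu/Q$. Also discard the finitely many energies at which another gap closes.

Let $E\notin G$ be a remaining energy, lying in band $j$ of $H_0$. If $E\notin S$, then for some $y$ it lies in a different band. By continuity, $E$ is the midpoint of gap $j-1$ or gap $j$ at some intermediate $y$. That gap is open at this $y$, which contradicts $E\notin G$. ∎

### Harmonic measure

**Lemma 8.** *Consider a sequence of data with $Q\to\infty$ and couplings tending to a nonzero limit. Suppose that, for a fixed integer $K\ge1$ and fixed $c,C>0$,*
$$\Big|\sum_{n=0}^{Q-1}e(\chi\cdot x^{(n)})\Big|\le C\sqrt Q\quad\text{for all }\chi\in\mathbb Z^r\text{ with }\chi_r=Kd,\tag{4}$$
$$\Big|\sum_{n=0}^{Q-1}w_n^K\Big|\ge c\sqrt Q.\tag{5}$$
*If a fixed measurable set $Z\subset\mathbb R$ satisfies $|Z\setminus S|\to0$, then $|Z|=0$.*

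*Proof.* For each datum put
$$\Phi(E)=\int_{\mathbb T}\Gamma(E,y)\,e(-Kdy)\,dy.$$
Fix $R\ge2+|\lambda|\|f\|_\infty$ for all couplings in the sequence. By (P3), $|\Gamma|\le CQ$ for $|E|\le2R$, and $|\Gamma-Q\log E|\le CQ$ for $|E|\ge2R$. For $E\in S$, the function $\Gamma(E,\cdot)$ oscillates by at most $\pi$. Therefore
$$|\Phi|\le CQ\ \text{ on }\overline{\mathbb C_+},\qquad|\Phi|\le\pi\ \text{ on }S.\tag{6}$$

Write $E=\frac R2(z+z^{-1})$ with $|z|<1$, and let $\mathsf T_k$ be the Chebyshev polynomials. Then
$$\log(E-t)=\log\frac R{2z}-2\sum_{k\ge1}\frac{z^k}k\mathsf T_k(t/R).$$
Hence $\Phi=\sum_{k\ge1}a_kz^k$, where $a_k$ is the coefficient of $Y^{Kd}$ in
$$-\frac2k\sum_{n=0}^{Q-1}\langle\delta_n,\mathsf T_k(H_y/R)\delta_n\rangle.$$

As a function of the phase $x\in\mathbb T^r$, the quantity $\langle\delta_0,\mathsf T_k(H/R)\delta_0\rangle$ is a trigonometric polynomial of degree $O(k^r)$, bounded by $1$. It has $O(k^{r^2})$ Fourier coefficients, each of modulus at most $1$. So (4) gives $|a_k|\le Ck^{r^2}\sqrt Q$.

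For $k=K$, only the term $V_n^K$ contributes to $Y^{Kd}$. Thus
$$a_K=-\frac1K\Big(\frac{2\lambda}R\Big)^K\sum_{n=0}^{Q-1}w_n^K.$$
By Montel's theorem and (5), a subsequence of $\Phi/\sqrt Q$ converges on $\mathbb C_+$ to a holomorphic function $\Phi_\infty\not\equiv0$.

Let $h(E,\cdot)$ be harmonic measure in $\mathbb C_+$. By (6) and the Poisson inequality,
$$\log|\Phi(E)|\le\log\pi+(1-h(E,S))\log(CQ).$$
Also $h(E,S)\ge h(E,Z)-o(1)$. If $\Phi_\infty(E)\ne0$, dividing by $\log Q$ and passing to the limit gives $\frac12\le1-h(E,Z)$.

By continuity, $h(\cdot,Z)\le\frac12$ throughout $\mathbb C_+$. But $h(E+i0,Z)=1$ for almost every $E\in Z$. So $|Z|=0$. ∎

## 4. The cosine model: proof of Theorem 3

Fix $\lambda\ne0$. Constants in this section may depend on $\lambda$. For each approximant $p/q$, take the datum $(p/q,1/3)$ with $Q=3q$. Then $d=1$ and
$$w_n=e(n/3)\,e_q\big(p\tbinom n2\big).$$
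With $K=3$, the sums in (4) and (5) are Gauss sums of modulus $3\sqrt q$. By Lemma 8, it suffices to show that $|Z\setminus S|\to0$.

**All sites are good.** If $w_n=w_{n'}$ at distinct sites, then $n\equiv n'\pmod3$, and so $n\not\equiv n'\pmod q$. Put
$$\alpha_n=\frac{w_{n+1}}{w_n}=e(\tfrac13)e_q(pn),\qquad\beta_n=\frac{w_{n-1}}{w_n}=e(-\tfrac13)e_q(p-pn).$$
Then $\alpha_n\beta_n=e_q(p)$ and
$$w_nb_n=1+\frac{1-e_q(p)}{(1-\alpha_n)(1-\beta_n)}.$$
It follows that
$$|b_n-b_{n'}|\ge\tfrac1{16}|1-e_q(p)|\,|\alpha_{n'}-\alpha_n|\,|\alpha_{n'}-\beta_n|\ge cq^{-3},$$
because each factor is a distance between distinct $3q$-th roots of unity.

**Gap lengths.** The discriminant in $E$ of $\Delta\mp2$ is a Laurent polynomial in $Y$ with exponents in $[-Q^2,Q^2]$. By Lemma 7(a), its leading coefficient is a product over pairs of sites. A pair contributes $\lambda^2(w_n-w_{n'})^2$ if $w_n\ne w_{n'}$, and $\lambda^{-2}(b_n-b_{n'})^2$ otherwise. So this coefficient has modulus at least $q^{-Cq^2}$.

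Let $B$ be the set of $y$ for which $e(y)$ is within $q^{-4}$ of a root of either discriminant. Then $|B|\le Cq^{-2}$. Factoring the discriminants shows that both have modulus at least $q^{-C'q^2}$ off $B$. All eigenvalue differences are bounded. Hence, for $y\notin B$, every gap has length at least $6\eta$, where $\eta=q^{-C''q^2}$.

**Sweeping.** Gap midpoints are Lipschitz in $y$, uniformly in $q$. So the energies that are midpoints for some $y\in B$ form a set of measure $O(1/q)$.

An energy outside this set and outside $G^\eta$ is never a midpoint. It therefore stays within $3\eta$ of band $j$, for one fixed $j$ and all $y$. For each $j$, the set of such energies exceeds the intersection over $y$ of the $j$-th bands by measure at most $6\eta$. Thus
$$|\mathbb R\setminus(G^\eta\cup S)|\le C/q+6Q\eta\to0.$$

For $|n|\le\eta^{-2}$ and large $q$, replacing $p/q$ by $\omega$ changes the potential by at most $C\eta^{-4}e^{-q^3}\le\eta$. So (3) gives $|Z\cap G^\eta|\to0$, and hence $|Z\setminus S|\to0$. ∎

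## 5. Periodic data for a general trigonometric polynomial

**Proposition 9.** *There are a prime $K$, positive integers $D,\nu,q_0$, and a real analytic function $\mathcal O:\mathbb R\to\mathbb C$, $\mathcal O\not\equiv0$, with the following property. Call $p/q$ admissible if $q\ge q_0$ is prime, $D\mid p$ and $q\nmid p$. For every admissible $p/q$ there is a datum with $x_0=p/q$ and $Q=Kq$ such that:*

1. *(4) holds with a constant depending only on $f$;*
2. *at most $\nu$ sites are not good;*
3. *$\big|\sum_{n=0}^{Q-1}w_n^K\big|\ge\sqrt q\,|\mathcal O(p/q)|$.*

*Proof.* We take $K$ to be a large prime depending on $f$, and then $q$ large in terms of $f$ and $K$. Put $\zeta=e(1/K)$.

Let $\Bbbk$ be the field generated by the $c_\chi$. Its algebraic elements form a number field, in which we may assume that $K$ and $q$ are unramified. Then $\Bbbk\cap\mathbb Q(e(1/Kq))=\mathbb Q$, so $e(1/Kq)$ has degree $(K-1)(q-1)$ over $\Bbbk$. This has two consequences.

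**(F1)** Fewer than $q$ distinct $q$-th roots of unity are linearly independent over $\Bbbk$.

**(F2)** Fewer than $K$ distinct powers of $\zeta$ are linearly independent over $\Bbbk(e(1/q))$.

Let $P_\chi(s)=\sum_{j=1}^r\chi_j\binom sj$, and let $\nabla$ be the forward difference. By (1),
$$\chi\cdot T^nx=\sum_{i=0}^rx_i\nabla^iP_\chi(n).$$
Put $\xi_0=p$. For integers $\xi_1,\dots,\xi_{r-1}$, to be chosen in Step 4, take
$$x_i=\frac{\xi_i}q\quad(0\le i\le r-2),\qquad x_{r-1}=\frac{\xi_{r-1}}q+\frac1K.$$
Then $Q=Kq$ is a period, and
$$e(\chi\cdot x^{(n)})=\zeta^{\chi_rn+\chi_{r-1}}e_q(P_\chi^*(n)),\qquad P^*:=\sum_{i=0}^{r-1}\xi_i\nabla^iP\in\mathbb F_q[s].\tag{7}$$
On $\mathbb F_q[s]$, the map $P\mapsto P^*$ is linear and commutes with translations. It preserves degrees and multiplies leading coefficients by $p$.

**Step 1: assertion 1.** If $\chi_r=Kd$, the power of $\zeta$ in (7) is constant, and $P_\chi^*$ has degree $r$. Weil's bound [W] gives
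$$\Big|\sum_{n\in\mathbb F_q}e_q(P^*_\chi(n))\Big|\le(r-1)\sqrt q.$$
This proves (4).

**Step 2: assertion 2.** The bounds in this step are uniform in $q$ and $\xi$. Put
$$j_0=\min_{\chi\in\mathcal A}\chi_{r-1},\qquad\mathcal B=\{\chi\in\mathcal A:\chi_{r-1}=j_0\},\qquad\mathcal J=\{\chi_{r-1}-j_0:\chi\in\mathcal A\}.$$
Define
$$W_n(X)=\sum_{\chi\in\mathcal A}c_\chi e_q(P^*_\chi(n))X^{\chi_{r-1}-j_0},\qquad v_n=W_n(0).$$
Then $w_n=\zeta^{dn+j_0}W_n(\zeta)$.

Consider the finite set consisting of the polynomials $P_\chi(\cdot+i)$, with $\chi\in\mathcal A$ and $|i|\le1$, and all sums of two of them. Call $n$ *regular* if distinct members $P$ of this set have distinct values $P^*(n)$. All but $O(1)$ sites are regular.

For regular $n$, (F1) shows that the exponents occurring in $W_n$ are exactly $\mathcal J$. It also shows that
$$v_{n-1}v_nv_{n+1}\ne0,\qquad v_{n+1}v_{n-1}\ne v_n^2.\tag{8}$$
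For the second claim, let $P$ be the largest at $+\infty$ of the $P_\chi$ with $\chi\in\mathcal B$. It is eventually strictly convex. So $P(\cdot+1)+P(\cdot-1)$ eventually exceeds every other phase in the expansion of $v_{n+1}v_{n-1}-v_n^2$, and its term cannot cancel.

Suppose that $n\ne n'$ are regular sites with $w_n=w_{n'}$. By (F2), the sets $dn+\mathcal J$ and $dn'+\mathcal J$ agree modulo $K$. A nonempty proper subset of $\mathbb Z/K$ is not invariant under any nonzero translation. Hence $n\equiv n'\pmod K$, and $W_n=W_{n'}$. In particular $v_n=v_{n'}$, so (F1) gives
$$\Lambda(n)=\Lambda(n'),\qquad\Lambda:=\sum_{\chi\in\mathcal B}P_\chi^*,\qquad\deg\Lambda=r.\tag{9}$$
Thus a cluster contains at most $r$ regular sites, and they are at mutual distance at least $K$. Discard the clusters that contain an irregular site. This removes $O(1)$ sites.

Suppose now that $n\ne n'$ lie in a remaining cluster and $b_n=b_{n'}$. The number $w_nb_n$ is the value at $X=\zeta$ of the rational function
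$$\frac{W_n}{W_n-X^dW_{n+1}}+\frac{X^dW_n}{X^dW_n-W_{n-1}}=1+\Big(\frac{v_{n+1}}{v_n}-\frac{v_n}{v_{n-1}}\Big)X^d+O(X^{d+1}).$$
The degrees here are bounded independently of $K$. So, by (F2), the rational functions for $n$ and $n'$ coincide. Comparing coefficients of $X^d$ gives
$$(v_{n+1}v_{n-1}-v_n^2)\,v_{n'}v_{n'-1}=(v_{n'+1}v_{n'-1}-v_{n'}^2)\,v_nv_{n-1}.$$
Both sides are nonzero by (8). By (F1), some root of unity in the expansion of the left side also occurs on the right. Hence
$$\Psi_1^*(n)=\Psi_2^*(n'),\tag{10}$$
where $\Psi_1,\Psi_2$ belong to the finite list
$$P_{\chi^1}(s+i)+P_{\chi^2}(s-i)-P_{\chi^3}(s)-P_{\chi^4}(s-1),\qquad i\in\{0,1\},\quad\chi^1,\dots,\chi^4\in\mathcal B.$$
The $P_\chi$ with $\chi\in\mathcal B$ share their two top coefficients. So every polynomial in this list has degree $r-1$ and leading coefficient $d/(r-1)!$.

Since $n\not\equiv n'\pmod q$, equations (9) and (10) place $(n,n')$ on both curves
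$$\frac{\Lambda(s)-\Lambda(t)}{s-t}=0,\qquad\Psi_1^*(s)-\Psi_2^*(t)=0.$$
Their leading forms are multiples of $(s^r-t^r)/(s-t)$ and $s^{r-1}-t^{r-1}$. These are coprime because $q>r$. By Bézout's theorem, the curves have at most $(r-1)^2$ common points. So only $O(1)$ further sites fail to be good. This proves assertion 2.

**Step 3: construction of $\mathcal O$.** Write
$$w^K=\sum_{\chi\in\mathcal A_K}c'_\chi e(\chi\cdot x),\qquad c'_\chi\neq0.$$
We first find $\chi^0\in\mathcal A_K$ such that
$$\chi\in\mathcal A_K\text{ and }P_\chi\text{ is a translate of }P_{\chi^0}\quad\Longrightarrow\quad|\chi_{r-1}-\chi^0_{r-1}|<K.\tag{11}$$

Let $\mathcal I(\chi)$ be the discriminant of the quadratic polynomial $P_\chi^{(r-2)}$. It is a quadratic form in $\chi\in\mathbb R^r$, and translating $P_\chi$ does not change it. On each hyperplane $\chi_r=\text{const}$, it equals $\chi_{r-1}^2$ plus an affine function.

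Let $\Pi$ be the convex hull of $\mathcal A$. The function $\mathcal I$ is affine on each slice $\chi_{r-1}=\text{const}$ of $\Pi$. So it attains its minimum over $\Pi$ at a point $\mu$ that is a vertex or lies on an edge.

Some $\chi^0\in\mathcal A_K$ lies within a distance of $K\mu$ that is bounded independently of $K$. This is clear if $\mu$ is a vertex. Otherwise, the terms of $w$ on the edge form a monomial times a one-variable polynomial $g$ with $g(0)\ne0$. The terms of $w^K$ on the corresponding edge of $K\Pi$ form a monomial times $g^K$. The identity $g\,(g^K)'=Kg'g^K$ expresses each nonconstant coefficient of $g^K$ linearly in the preceding $\deg g$ coefficients. Hence $g^K$ has no run of $\deg g$ zero coefficients below its leading term, which gives the required $\chi^0$.

It follows that $\mathcal I(\chi^0)\le K^2\mathcal I(\mu)+C_fK$. For $\chi$ as in (11), the midpoint of $\chi$ and $\chi^0$ lies in $K\Pi$. Therefore
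$$K^2\mathcal I(\mu)\le\mathcal I\Big(\frac{\chi+\chi^0}2\Big)=\mathcal I(\chi^0)-\tfrac14(\chi_{r-1}-\chi^0_{r-1})^2.$$
This proves (11) once $K>4C_f$.

For $\chi\in\mathcal A_K$, put $s_\chi=(\chi^0_{r-1}-\chi_{r-1})/(Kd)$. Write $\chi\sim\chi^0$ if $P_\chi(\cdot+s_\chi)-P_{\chi^0}$ is a constant $\tau_\chi\in\mathbb Q$. Let $D$ be a common denominator of these constants, and define
$$\mathcal O(\omega)=\sum_{\chi\sim\chi^0}c'_\chi\,\zeta^{\chi_{r-1}}e(\tau_\chi\omega).$$

If $\tau_\chi=0$, then $\chi$ is determined by $s_\chi$, and $P_{\chi^0}(-s_\chi)=P_\chi(0)=0$. So there are at most $r$ such terms. By (11), only $\chi^0$ among them has $\chi_{r-1}\equiv\chi^0_{r-1}\pmod K$. Their sum is therefore nonzero by (F2), and $\mathcal O\not\equiv0$.

**Step 4: assertion 3.** Regard
$$\frac1K\sum_{n=0}^{Q-1}w_n^K=\sum_{n\in\mathbb F_q}\sum_{\chi\in\mathcal A_K}c'_\chi\zeta^{\chi_{r-1}}\,e_q\Big(pP_\chi(n)+\sum_{i=1}^{r-1}\xi_i\nabla^iP_\chi(n)\Big)$$
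as a function of $\xi\in\mathbb F_q^{r-1}$. For $k\in\mathbb F_q$, consider its Fourier coefficient at the frequency $(\nabla^iP_{\chi^0}(k))_{i=1}^{r-1}$. These $q$ frequencies are distinct, because the last coordinate is $Kdk+\chi^0_{r-1}$.

A pair $(\chi,n)$ contributes exactly when $P_\chi(\cdot+n)-P_{\chi^0}(\cdot+k)$ is constant modulo $q$. For large $q$, this means that $n=k+s_\chi$ in $\mathbb F_q$ and $\chi\sim\chi^0$. Since $p\tau_\chi$ is an integer, the coefficient equals
$$e_q(pP_{\chi^0}(k))\,\mathcal O(p/q).$$
By Parseval's identity, the function has modulus at least $\sqrt q\,|\mathcal O(p/q)|$ at some $\xi$. We choose that $\xi$. ∎

## 6. Proof of Theorem 1

For each admissible $p/q$, fix the datum of Proposition 9. Write $G(\lambda')$, $G^\eta(\lambda')$ and $S(\lambda')$ for its sets at coupling $\lambda'$.

Fix $\lambda'\neq0$. As $\eta\downarrow0$, the bounded sets $G(\lambda')\setminus G^\eta(\lambda')$ decrease to the empty set. Choosing $\eta$ small and applying (3), we obtain
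$$|Z(\omega,\lambda)\cap G(\lambda')|\le1/q\tag{12}$$
for all $(\omega,\lambda)$ near $(p/q,\lambda')$ with $\omega$ irrational.

By compactness, there is an open interval $U(p/q)\ni p/q$, of length less than $1/q$, with the following property. For every irrational $\omega\in U(p/q)$ and every $1/q\le|\lambda|\le q$, inequality (12) holds for some $\lambda'\ne0$ with $|\lambda'-\lambda|<1/q$.

Let $\mathcal R_f$ be the set of irrational $\omega$ with $\mathcal O(\omega)\ne0$ that lie in intervals $U(p/q)$ with arbitrarily large $q$. Admissible fractions with large denominator are dense, and $\mathcal O$ has isolated zeros. So $\mathcal R_f$ is a dense $G_\delta$ set.

Let $\omega\in\mathcal R_f$ and $\lambda\ne0$. Along the corresponding fractions, $\lambda'\to\lambda$ and $\mathcal O(p/q)\to\mathcal O(\omega)\neq0$. Hence (4) and (5) hold. By (12) and Lemma 7(b),
$$|Z(\omega,\lambda)\setminus S(\lambda')|\le\frac1q+\frac{8\pi\nu}Q\to0.$$
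Lemma 8 gives $|Z(\omega,\lambda)|=0$. ∎

**Corollary 10.** *For every $\varepsilon>0$ there is an open dense set of frequencies whose irrational points satisfy $|Z(\omega,\lambda)|\le\varepsilon$ for all $\varepsilon\le|\lambda|\le1/\varepsilon$.*

*Proof.* Fix an interval containing all the spectra involved. Let $\omega_0\in\mathcal R_f$ and $\lambda_0\ne0$. By Theorem 1, Kingman's theorem and Fubini's theorem, there is $x$ with $\|A_N(E,x)\|\to\infty$ for almost every $E$. So, for some $N$, we have $\|A_N(E,x)\|>8\pi/\varepsilon$ on a compact set that covers all but measure $\varepsilon/2$ of the interval. This persists near $(\omega_0,\lambda_0)$, where Lemma 5 gives $|Z|\le\varepsilon$. Now use compactness in $\lambda_0$. ∎

## 7. Spectrum of positive measure: proof of Theorem 2

For a datum $\mathbf a$, let $M(\mathbf a,\lambda)$ be the set of $E$ such that $|\Delta(E,y)|<2$ for some $y$ and $|\Delta(E,y')|>2$ for some $y'$. This is an open condition on $(E,\lambda)$. Hence $|M(\mathbf a,\lambda)|$ is lower semicontinuous in $\lambda$.

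**Lemma 11.** *If $w_0\ne0$ and $\lambda\ne0$, then $M(\mathbf a,\lambda)\neq\emptyset$.*

*Proof.* Otherwise $\sigma(H_y)$ is independent of $y$. The function $Q^{-1}\operatorname{Re}\Gamma$ is the Green function of the complement of this set, so it too is independent of $y$. Since $\Delta=2\cosh\Gamma$ for large real $E$, the polynomial $\Delta$ is independent of $Y$. But the eigenvalues of $Y^{-d}H^+$ tend to the numbers $\lambda w_n$ as $Y\to\infty$. So a root of $\Delta-2$ is unbounded, a contradiction. ∎

The next lemma shows that a slowly varying quadratic phase preserves most of $M$. Let $\mathbf e_{r-2}$ be the unit vector of the coordinate $x_{r-2}$. This coordinate is the frequency when $r=2$.

**Lemma 12.** *Let $\mathbf a$ be a datum. For a sequence of integers $\ell\to\infty$, let*
$$\mathbf a_\ell=\mathbf a+\ell^{-2}\mathbf e_{r-2}+O(\ell^{-r-1})$$
*be data with periods $Q_\ell\le\ell^C$, and let $\lambda_\ell\to\lambda\ne0$. Then*
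$$\liminf|M(\mathbf a_\ell,\lambda_\ell)|\ge|M(\mathbf a,\lambda)|.$$

*Proof.* Mark the objects belonging to $(\mathbf a_\ell,\lambda_\ell)$ with a superscript $\ell$. Fix $E_0\in M(\mathbf a,\lambda)$. It suffices to find an interval $J$ around $E_0$ with $|J\setminus M^\ell|\to0$. By (1),
$$V^\ell_n(y)=V_n\Big(y+\frac{n^2}{2\ell^2}\Big)+o(1)\qquad\text{uniformly in }y\text{ and }|n|\le2\ell.\tag{13}$$

The trigonometric polynomial $\Delta(E_0,\cdot)^2-4$ takes both signs. So there are $y_*$ and $0<\varepsilon<1/6$ such that it is negative on $[y_*-\varepsilon,y_*)$ and positive on $(y_*,y_*+4\varepsilon]$.

Put $I=[y_*-\varepsilon,y_*+\varepsilon]$ and $s_0=\sqrt{6\varepsilon}$. Let $m$ be a multiple of $Q$ nearest to $s_0\ell$. For $y\in I$, let $\tilde V(y)$ be the $2m$-periodic extension of $V^\ell(y)|_{[-m,m)}$. Let $\tilde H_y$ be the corresponding $2m\times2m$ matrix with periodic boundary conditions.

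*Eigenvalues cross every energy near $E_0$.* The number of eigenvalues of $\tilde H_y$ below $E$ is $\ell\,(F(E,y)+o(1))$, uniformly in $E$, where
$$F(E,y)=\frac1Q\int_{-s_0}^{s_0}\mathcal N(E,y+s^2/2)\,ds.$$
To see this, cut $[-m,m)$ into a large fixed number of nearly equal intervals, and freeze the phase in (13) on each. Each cut has rank two, freezing is small in norm, and $\mathcal N$ is uniformly continuous.

By (P3), $\mathcal N(E_0,\cdot)$ equals an integer $j$ on $[y_*,y_*+4\varepsilon]$. On $[y_*-\varepsilon,y_*)$, the difference $\mathcal N(E_0,\cdot)-j$ is nonzero and has constant sign. Hence
$$F(E,y_*-\varepsilon)\ne F(E,y_*+\varepsilon)$$
at $E=E_0$. Choose a compact interval $J$ around $E_0$ on which this remains true. Shrink $J$ and choose $0<\eta\le1$ so that
$$\operatorname{dist}(E,\sigma(H_{y+3\varepsilon}))\ge2\eta\qquad(E\in J,\ y\in I).$$
For large $\ell$, the eigenvalue counts at the two ends of $I$ differ. So every $E\in J$ is an eigenvalue of $\tilde H_y$ for some $y\in I$.

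*Most of $J$ lies in a band for some $y$.* Recall that $Q\mid2m$ and that the phase in (13) is even in $n$. So there is $\theta>0$ such that, for large $\ell$, both $\tilde V_n(y)$ and $V_n^\ell(y)$ are within $\eta$ of $V_n(y+3\varepsilon)$ when $|n-m|\le\theta\ell$.

Take a normalized eigenvector of $\tilde H_y$ with eigenvalue $E\in J$, and extend it periodically. By Lemma 6(a), it is $O(e^{-c\ell})$ at the sites $\pm m$ and $\pm m-1$. Restricting it to $[-m,m)$ gives
$$\operatorname{dist}(E,\sigma(H^\ell_y))\le Ce^{-c\ell}.$$
The set
$$\Omega_\ell=\{E:|\Delta^\ell(E,y)|<2\text{ for some }y\}$$
is a union of $Q_\ell$ intervals, one for each band. Its closure contains every $\sigma(H_y^\ell)$. Hence $|J\setminus\Omega_\ell|\le CQ_\ell e^{-c\ell}\to0$.

*Most of $J$ lies outside the spectrum for some $y$.* Lemma 6(b), applied to $V^\ell(y_*)$ near the site $m$, gives $|J\cap\sigma(H^\ell_{y_*})|\le Ce^{-c\ell}$.

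Together, the last two estimates give $|J\setminus M^\ell|\to0$. ∎

*Proof of Theorem 2.* Put $\mathcal C_i=\{\lambda:1/i\le|\lambda|\le i\}$. We construct data $\mathbf a^k$ with $w_0\ne0$, nested compact intervals $I_k$, and numbers $\mu_k>0$. The frequency of $\mathbf a^k$ will lie in the interior of $I_k$, and
$$|M(\mathbf a^k,\lambda)|>\mu_i\qquad(\lambda\in\mathcal C_i,\ i\le k).\tag{14}$$
Start with any $I_1$ inside the given interval, and any datum with $w_0\neq0$ and frequency interior to $I_1$. Lemma 11 and lower semicontinuity provide $\mu_1$.

Given $\mathbf a^k$, take $\ell\geq k$ large and a prime $q\in[\ell^{r+1},2\ell^{r+1}]$. Add $\ell^{-2}\mathbf e_{r-2}$ to $\mathbf a^k$. Then replace the frequency by one of the two nearest admissible fractions with denominator $q$. Both resulting data have period $O(\ell^{r+3})$ and are of the form required in Lemma 12.

For large $\ell$, both have $w_0\ne0$ and frequency interior to $I_k$. By Lemma 12 and the compactness of $\mathcal C_i$, both satisfy (14) for $i\le k$. Either may serve as $\mathbf a^{k+1}$, and Lemma 11 provides $\mu_{k+1}$. Choose $I_{k+1}\subset I_k\cap U(p/q)$ around the new frequency $p/q$, with disjoint intervals for the two choices.

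These binary choices produce uncountably many limit frequencies $\omega$. After we remove the rationals and the zeros of $\mathcal O$, all of them belong to $\mathcal R_f$.

Fix such an $\omega$ and a coupling $\lambda\in\mathcal C_i$. The sets $M(\mathbf a^k,\lambda)$ are uniformly bounded. By (14), the energies that lie in infinitely many of them form a set of measure at least $\mu_i$.

Let $E$ be such an energy. For infinitely many $k$, there is a Bloch solution at energy $E$ for the frequency of $\mathbf a^k$ and some phase. Shift and normalize it so that $\psi_0=1=\|\psi\|_\infty$. A subsequence of these phases and solutions converges. The limit is a nonzero bounded solution at frequency $\omega$, so $E\in\Sigma(\omega,\lambda)$. Hence $|\Sigma(\omega,\lambda)|\ge\mu_i>0$. ∎

## 8. Proof of Proposition 4

Take $\lambda>0$; the other sign is identical. Put $u_n=\cos2\pi(T_\omega^nx)_2$ and $a_n=\lambda u_n$, so that $V_n=a_n-a_{n+1}$.

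Hardy and Littlewood [HL] proved that if $\alpha$ has bounded partial quotients, then $\sum_{n\le N}e(\alpha n^2+\beta n)=O(\sqrt N)$ uniformly in $\beta$. Hence, over any interval of length $N$ and uniformly in $x$,
$$\sum(-1)^nu_n=O(\sqrt N),\qquad\sum(-1)^nu_n^2=O(\sqrt N).\tag{15}$$

Let
$$U(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad B(a)=\begin{pmatrix}1&a\\a&1+a^2\end{pmatrix}.$$
At $E=0$, the one-step transfer matrix equals $U(a_{n+1})\,J\,B(a_n)\,U(a_n)^{-1}$. So, up to a factor $1+O(\lambda)$, the norm of $A_N$ is that of the product of the matrices
$$J^{-n}B(a_n)J^n=e^{(-1)^na_n\sigma_1}-\tfrac12(-1)^na_n^2\sigma_3+O(\lambda^3).$$
Here $\sigma_1,\sigma_3$ are the real Pauli matrices, which anticommute with $J$.

Group the factors into blocks of length $m=\lfloor\lambda^{-1/2}\rfloor$. By (15), the product over a block is $\exp(\sigma_1\sum(-1)^na_n)$ with error
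$$O(\lambda^2\sqrt m+\lambda^3m^2)=O(\lambda^{7/4}).$$

Fix $t>0$, and take a multiple $N\sim t\lambda^{-2}$ of $m$. The errors sum to $O(t\lambda^{1/4})$. The main terms commute, so by (15) every product of consecutive main terms has norm at most $e^{C\sqrt t}$. Therefore
$$\sup_x\|A_N(0,x)\|\le(1+o(1))\,e^{C\sqrt t}\qquad(\lambda\to0).$$
By subadditivity, $\limsup_{\lambda\to0}L(0)/\lambda^2\le C/\sqrt t$. Letting $t\to\infty$ finishes the proof. ∎

The argument in [K1] assumes that a solution of a complex tridiagonal equation also solves the equation obtained by taking real parts of the coefficients. That step is not valid.
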